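\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label={\rm(\roman*)},itemsep=1pt}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand\R{\mathbb R}
\newcommand\Ball{\mathbb B}
\newcommand\cL{\mathcal L}
\newcommand\cG{\mathcal G}
\newcommand\cS{\mathcal S}
\newcommand\ee{\mathbf e}
\newcommand\vv{\mathbf v}
\newcommand\one{\mathbf 1}
\newcommand\step[1]{\smallskip\noindent{\bf Step #1:}~}

\title{\bf Linear determinacy and traveling waves for periodic reaction-diffusion systems of hybrid nature that are not fully coupled}
\author{Claude}
\date{Autonomous unpublished manuscript}

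\begin{document}
\maketitle

\begin{abstract}
We study reaction-diffusion systems in $\R^N$ with space-time periodic coefficients, a sublinear reaction term and no comparison principle. We do not assume that the linearization at zero is fully coupled, so irreversible mutations and competition between unrelated strains are allowed. We prove that the leading front of a bounded solution has a speed that depends only on the linearization, and we locate it within $O(\log t)$ under a mild nondegeneracy condition. This speed can be smaller than the one given by the classical formula. Two other conclusions of the fully coupled theory can fail, and we determine exactly when they hold. The region behind the front is always occupied if and only if the spreading sets of certain classes of components have a common point. Positive pulsating waves exist if and only if explicit inequalities between decay rates are satisfied. Already for two components, their speeds can form a half-line, a bounded interval or the empty set.
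\end{abstract}

{\small\noindent{\bf AMS subject classifications (2020).} 35K40, 35K57, 35C07, 92D25.\\
{\bf Keywords.} Non-cooperative KPP systems, periodic media, reducible systems, spreading speed, pulsating waves.}

\section{Introduction}

This paper deals with the reaction-diffusion system
\begin{equation}\label{sys}
\left\{\begin{aligned}
&u_t=\cL u+f(t,x,u),&&t>0,\ x\in\R^N,\\
&u(0,x)=u_0(x),&&x\in\R^N,
\end{aligned}\right.
\end{equation}
where $u$ takes values in $\R^d_+$. The operator $\cL$ is diagonal and elliptic, the coefficients are periodic, and $f$ lies below its linear part $A(t,x)u$. The system is \emph{hybrid}: $A$ is cooperative, but $f$ need not be. A basic example is
\begin{equation}\label{model}
\left\{\begin{aligned}
&u_t=\sigma_u(x)u_{xx}+\big(r_u(x)-\kappa_u(x)(u+v)\big)u+\mu_v(x)v-\mu_u(x)u,\\
&v_t=\sigma_v(x)v_{xx}+\big(r_v(x)-\kappa_v(x)(u+v)\big)v+\mu_u(x)u-\mu_v(x)v,
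\end{aligned}\right.
\end{equation}
in which two strains of a pathogen compete for hosts and mutate at rates $\mu_u,\mu_v\ge0$. If both rates are positive, $A$ is fully coupled. But a mutation such as the loss of a gene is not reversed, and different species do not mutate into each other at all. In such cases $A$ is reducible, while competition still couples all the components.

For the scalar equation of Fisher \cite{Fis} and Kolmogorov, Petrovsky and Piskunov \cite{KPP}, the speed of propagation can be read off the linearization at zero. This property, called linear determinacy, extends to periodic media \cite{Wei} and to a large class of cooperative systems \cite{WLL02}. Hybrid systems with constant coefficients were treated by Girardin \cite{Gir18}. For one-dimensional periodic media, Griette and Matano \cite[Theorems 2.10 and 2.11]{GM1} (see also \cite{GM2}) assume that $A$ is fully coupled and that $f$ has a monotone lower barrier. They reach three conclusions.
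\begin{enumerate}[label=(\alph*)]
\item The front moves at the speed $c^*=\inf_{\lambda>0}H(\lambda)/\lambda$, where $H(\lambda)$ is the growth rate of the positive solution of the linearized system that decays like $e^{-\lambda x}$.
\item Behind the front, the solution stays away from zero.
\item There is a traveling wave for every speed $c\ge c^*$.
\end{enumerate}
For Lotka--Volterra nonlinearities, Girardin \cite{Gir23} and Girardin and Nadin \cite{GN} extended the theory to space-time periodic media in any dimension. All these works on hybrid systems require full coupling. They use it to bound the solution from below by that of a cooperative system with the same linear part.

Reducible systems behave differently. Weinberger, Lewis and Li \cite{WLL07} found that a cooperative system can spread faster than each of its irreducible blocks, and they bounded its speed from above. Biggins \cite{Big} identified the speed of reducible branching random walks as a maximum over pairs of blocks. Holzer \cite{Hol14,Hol16} studied this anomalous spreading for two coupled Fisher--KPP equations, and Belloum and Mallein \cite{BM} for branching Brownian motion. These results rest on monotonicity or on a branching structure. The same is true of the analysis of two competitors by Girardin and Lam \cite{GL}.

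Here we remove both full coupling and the monotone barrier, in the space-time periodic setting of \cite{Gir23,GN}, and we settle each of (a), (b) and (c). Theorem~\ref{thm:speed} shows that linear determinacy survives, with $c^*$ replaced by a speed $c^\dagger\le c^*$. The formula for $c^\dagger$ is the periodic analogue of that of Biggins. What is new is that it holds however the components compete. Conclusions (b) and (c) can fail, and Theorems~\ref{thm:wake} and~\ref{thm:TW} give a necessary and sufficient condition for each of them.

The main difficulty is that a competitor can eliminate a component which the front needs, so the solution has no global cooperative lower bound with the same linear part (see Section~\ref{sec:two}). We use instead that the speed $c^\dagger$ is produced along a path which stays ahead of the front, where competition is negligible. This gives a small lower bound at the front. We then show that a small population regenerates to a fixed level, although we cannot tell in which component. Related arguments were used for the nonlocal Fisher--KPP equation \cite{HR,BHR}. Our subsolutions along paths use correctors, in the spirit of \cite{BLP,HNRR}.

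Section~\ref{sec:main} contains the statements. Section~\ref{sec:spread} proves the spreading results and Section~\ref{sec:TW} treats traveling waves. Section~\ref{sec:two} is devoted to two-component systems, including examples which show that the hypotheses are needed.

\section{Main results}\label{sec:main}

We take $\cL_kw=\operatorname{tr}(\sigma_k\nabla^2w)+q_k\cdot\nabla w$ for $1\le k\le d$. The matrices $\sigma_k(t,x)$ are uniformly positive definite, and $\sigma_k$, $q_k$ are H\"older continuous. The function $f$ is continuous, and locally Lipschitz in $u$ uniformly in $(t,x)$. All of these are \emph{periodic}, that is, periodic in $t$ and in each $x_i$. Initial data are bounded, continuous and nonnegative, and solutions are nonnegative. Solutions, subsolutions and supersolutions belong locally to $W^{2,1}_p$ with $p>N+2$, a class in which the weak and strong maximum principles hold \cite{Lie}.

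\paragraph{Notation.} Inequalities between vectors are componentwise, and $\ll$ is the strict order. On $\R^d$ we write $|u|=\max_k|u_k|$ and $|u|_1=\sum_k|u_k|$. For a set $E$ of indices, $u_E$ and $A_E$ are the corresponding subvector and diagonal block. The ball of $\R^N$ with center $x$ and radius $R$ is $\Ball(x,R)$. A unit vector $\ee\in\R^N$ is fixed throughout.

\begin{assumption}[Sublinear nonlinearity]\label{A1}
There is a continuous periodic matrix $A=(a_{kl})$, with $a_{kl}\ge0$ for $k\ne l$, such that for $u\ge0$:
\begin{enumerate}
\item $f_k(t,x,u)\ge0$ if $u_k=0$;
\item $f(t,x,u)\le A(t,x)u$;
\item $f(t,x,u)\ge A^{\omega(|u|)}(t,x)u$ if $|u|$ is small.
\end{enumerate}
Here $\omega$ is nondecreasing, $\omega(0^+)=0$, and $A^\delta$ has the entries $a^\delta_{kk}=a_{kk}-\delta$ and $a^\delta_{kl}=(a_{kl}-\delta)^+$ for $k\neq l$.
\end{assumption}

If $D_uf$ is continuous near $u=0$, then (iii) follows from (i) and (ii), with $\omega$ a modulus of continuity of $D_uf$. Indeed, let $\delta=\omega(|u|)$, and let $u'$ be obtained from $u$ by setting to zero $u_k$ and every $u_l$ with $a_{kl}>\delta$. Then $f_k(u')\ge0$ and $f_k(u)-f_k(u')\ge(A^\delta u)_k$.

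\subsection{The linear problem. Classes and their speeds}

\begin{defn}[Classes]
We write $l\to k$ if $l\ne k$ and $a_{kl}\not\equiv0$. We write $l\preceq k$, and say that $l$ \emph{precedes} $k$, if $l=k$ or a chain of arrows leads from $l$ to $k$. The \emph{classes} are the maximal sets of indices that precede one another. They are partially ordered by $\preceq$, and $B'\prec B$ means $B'\preceq B$ and $B'\neq B$. A minimal class is called \emph{initial}. The matrix $A$ is \emph{fully coupled} if there is only one class.
\end{defn}

Let $B$ be a class and $z\in\R^N$. By the Krein--Rutman theorem (see \cite{GMaz}), there are a unique number $H_B(z)$ and a periodic function $\varphi_{B,z}\gg0$, unique up to a factor, such that
\[
e^{-z\cdot x+H_B(z)t}\varphi_{B,z}(t,x)\quad\text{solves}\quad w_t=\cL w+A_Bw.
\]
We normalize $\varphi_{B,z}$ by its mean. In the notation of \cite{GM1}, $H=-k$.

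\begin{prop}[On $H_B$]\label{prop:H}
The function $H_B$ is analytic, its Hessian is positive definite, and $H_B(z)\ge\alpha|z|^2-1/\alpha$ for some $\alpha>0$.
\end{prop}

\begin{defn}[Growing, terminal, viable]
A class $B$ is \emph{growing}, \emph{neutral} or \emph{decaying} according as $H_B(0)$ is positive, zero or negative. A growing class is \emph{terminal} if it precedes no other growing class. An index or a class is \emph{viable} if it precedes a growing class, and hence a terminal one. The set of viable indices is denoted by $V$.
\end{defn}

For a growing class, the speed and the \emph{spreading set} are
\[
c_B=\min_{\lambda>0}\frac{H_B(\lambda\ee)}{\lambda},\qquad
\cS_B=\{\vv\in\R^N: z\cdot\vv<H_B(z)\text{ for all }z\in\R^N\}.
\]
The set $\cS_B$ is open and convex, and contains $\nabla H_B(0)$. We have $\vv\cdot\ee<c_B$ on $\cS_B$. Moreover $\sup_{\cS_B}\vv\cdot\ee=c_B$, as one sees by taking $\vv=\nabla H_B(\lambda\ee)$ with $\lambda$ just below the minimizer. For any class and any $c\in\R$, we write
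\[
\{\lambda\ge0:H_B(\lambda\ee)\le c\lambda\}=[\lambda_B^-(c),\lambda_B^+(c)]
\]
when this set is not empty. If $B$ is not growing, then $\lambda_B^-=0$. If $B$ is growing, the set is nonempty exactly when $c\ge c_B$, and then $\lambda_B^->0$.

A class $B$ is \emph{reached} from $u_0$ if $u_{0,l}\not\equiv0$ for some $l\preceq B$. When $u_{0,V}\not\equiv0$ we define
\begin{equation}\label{cdag}
c^\dagger=\max_{B'\preceq B}c_{B'B},\qquad
c_{B'B}=\min_{0<\mu\le\lambda}\max\left\{\frac{H_{B'}(\lambda\ee)}{\lambda},\frac{H_B(\mu\ee)}{\mu}\right\},
\end{equation}
where the first maximum runs over the pairs such that $B'$ is reached and $B$ is growing. The classical formula gives $c^*=\min_{\lambda>0}\max_BH_B(\lambda\ee)/\lambda\ge c^\dagger$. The two speeds agree when $A$ is fully coupled.

\subsection{Spreading and traveling waves for the nonlinear system}

\begin{assumption}[Non-viable components do not sustain themselves]\label{A2}
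The only bounded entire solution with $u_V\equiv0$ is $u\equiv0$.
\end{assumption}

This is automatic if no non-viable class is neutral, and in particular if all indices are viable. It also holds if $f_k\le(Au)_k-\kappa u_k^2$ for some $\kappa>0$ and all $k$, as in \eqref{model}. To see this, take the non-viable classes in increasing order, compare $u_B$ with $Ce^{H_B(0)(t-s)}\varphi_{B,0}$ or with $C\varphi_{B,0}/(t-s)$, and let $s\to-\infty$. The next two assumptions are used only where stated.

\begin{assumption}[Nondegeneracy]\label{A3}
No class is neutral, and $\omega(r)=Cr^\beta$ for some $C,\beta>0$.
\end{assumption}

\begin{assumption}[Invariant cubes]\label{A4}
For all large $M$, we have $f_k(t,x,u)\le0$ whenever $u_k=|u|=M$.
\end{assumption}

\begin{thm}[Linear determinacy]\label{thm:speed}
Let Assumptions \ref{A1} and \ref{A2} hold. Let $u$ be a solution of \eqref{sys} with $|u|\le M$, such that $u_{0,V}\not\equiv0$ and $u_0(x)=0$ for large $x\cdot\ee$. There is $\eta>0$, depending only on the system and on $M$, such that for every $r\in(0,\eta]$,
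\[
\sup\{x\cdot\ee:|u(t,x)|\ge r\}=c^\dagger t+o(t)\qquad\text{as }t\to+\infty.
\]
Under Assumption \ref{A3}, the error is $O(\log t)$.
\end{thm}

The order $\log t$ cannot be improved, even for $d=1$ \cite{HNRR}. For compactly supported data the theorem applies in all directions. Hence the convex hull of $\{x/t:|u(t,x)|\ge r\}$ converges to the convex set whose support function is $\ee\mapsto c^\dagger$.

\begin{defn}[Front-like data]
We call $u_0$ \emph{front-like} if it vanishes for large $x\cdot\ee$, if $\liminf_{x\cdot\ee\to-\infty}|u_{0,V}|>0$, and if, for some $R_0$, each component that is not identically zero satisfies $\inf_{y\perp\ee}\int_{\Ball(y,R_0)}u_{0,k}>0$. The last condition is automatic when $N=1$.
\end{defn}

\begin{thm}[Behind the front]\label{thm:wake}
Let Assumptions \ref{A1} and \ref{A2} hold, and let $V\ne\emptyset$. Consider the condition
\begin{equation}\label{K}
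\bigcap_{B\text{ terminal}}\cS_B\neq\emptyset.
\end{equation}
\begin{enumerate}
\item If \eqref{K} holds, every solution with $|u|\le M$ and front-like data satisfies
\[
|u(t,x)|\ge\eta\qquad\text{for large $t$ and }x\cdot\ee\le c^\dagger t-\ell(t).
\]
Here $\eta>0$ depends only on the system and on $M$, and $\ell(t)=o(t)$. Under Assumption \ref{A3}, $\ell(t)=O(\log t)$.
\item If \eqref{K} fails and Assumption \ref{A4} holds, there is a bounded solution with front-like data such that
\[
\liminf_{t\to+\infty}\ \inf_{x\cdot\ee\le ct}|u(t,x)|=0\qquad\text{for every }c\in\R.
\]
\end{enumerate}
\end{thm}

Condition \eqref{K} holds if there is only one terminal class. It also holds if every $H_B$ is even, since $0\in\cS_B$ in that case.

\begin{rem}[The fully coupled case]\label{rem:coupled}
Let $A$ be fully coupled and growing. Then Assumption~\ref{A2} and \eqref{K} hold, and $c^\dagger=c^*$. If $f$ is globally Lipschitz, as in \cite{GM1}, the proofs of Theorems~\ref{thm:speed} and~\ref{thm:wake}(i) do not use the bound $M$. The lower bounds hold for each component provided that, for every $\delta>0$, there are $K,r>0$ such that
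\begin{equation}\label{feed}
f_k(t,x,u)\ge-Ku_k+\sum_{l\ne k}a^{\delta}_{kl}\min(u_l,r)
\end{equation}
on the range of $u$; see the remark after Lemma~\ref{lem:transfer}. This inequality holds for Lotka--Volterra nonlinearities. It also follows from the existence of a monotone lower barrier $f^-$: for $u_k\le r$, use the monotonicity of $f_k^-$ to replace $u_l$ by $\min(u_l,r)$, or by $0$ where $a_{kl}\le\delta$, and then linearize. So conclusions (a) and (b) are recovered.
\end{rem}

\begin{defn}[Traveling wave]\label{def:TW}
Let $c\in\R$ and $\xi=x\cdot\ee-ct$. Suppose that the system is invariant under translations $(\tau_0,y_0),(0,y_1),\dots,(0,y_{N-1})$, where $\tau_0>0$, $y_0\cdot\ee=c\tau_0$, and $y_1,\dots,y_{N-1}$ is a basis of $\ee^\perp$. A function is \emph{pulsating} if it is invariant under these translations. A \emph{traveling wave} with speed $c$ is a bounded pulsating entire solution such that
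\[
\lim_{\xi\to+\infty}|u|=0,\qquad\liminf_{\xi\to-\infty}|u|>0.
\]
It is \emph{positive} if $u\gg0$.
\end{defn}

If $N=1$ and the coefficients are $L$-periodic and independent of $t$, every $c\ne0$ is allowed, with $\tau_0=L/|c|$. The rational directions and speeds of \cite{GN} are allowed as well.

\begin{thm}[The speeds of traveling waves]\label{thm:TW}
Let Assumptions \ref{A1}, \ref{A3} and \ref{A4} hold, and let $c$ be as in Definition~\ref{def:TW}. Put $\rho_B=\lambda_B^-(c)$ if $B$ is initial, and $\rho_B=\lambda_B^+(c)$ otherwise. A positive traveling wave with speed $c$ exists if and only if:
\begin{enumerate}[label={\rm(W\arabic*)}]
\item every initial class is growing;
\item $c\ge c_B$ for every growing class $B$;
\item $\lambda_B^-(c)<\rho_{B'}$ whenever $B'\prec B$ and $B$ is growing.
\end{enumerate}
A traveling wave with speed $c$, positive or not, exists if and only if $c\ge c_B$ for some terminal class $B$.
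\end{thm}

For a fully coupled growing matrix, these conditions reduce to $c\ge c^*$. We do not treat waves in the presence of neutral classes or in incommensurate directions, and we do not identify the coefficient of $\log t$ in Theorem~\ref{thm:speed}.

\subsection{On System \eqref{model}}

Let the coefficients of \eqref{model} be H\"older continuous and $L$-periodic, with $\sigma_u,\sigma_v,\kappa_u,\kappa_v>0$. Suppose that mutation is irreversible: $\mu_v\equiv0$, $\mu_u\ge0$ and $\mu_u\not\equiv0$. The two classes are the two strains. Their functions $H_u$ and $H_v$ are those of the scalar operators $\sigma_u\partial_{xx}+r_u-\mu_u$ and $\sigma_v\partial_{xx}+r_v$.

\begin{thm}[Irreversible mutation]\label{thm:model}
Assume that $H_u(0)>0$ and $H_v(0)>0$. For front-like data with $u_0\not\equiv0$, the front of $u+v$ is located at $c^\dagger t+O(\log t)$, where
\[
c^\dagger=\min_{0<\mu\le\lambda}\max\big\{H_u(\lambda)/\lambda,\ H_v(\mu)/\mu\big\},
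\]
and $u+v$ stays away from zero behind it. A positive wave with speed $c$ exists if and only if $c\ge\max(c_u,c_v)$ and $\lambda_v^-(c)<\lambda_u^-(c)$.
\end{thm}

Constant coefficients already give the following three situations, for any $\kappa_u,\kappa_v>0$.
\begin{equation}\label{table}
\begin{array}{cc|cccc|c}
H_u(\lambda)&H_v(\lambda)&c_u&c_v&c^\dagger&c^*&\text{speeds of positive waves}\\\hline
\lambda^2+4&4\lambda^2+1&4&4&4&5&[4,+\infty)\\
4\lambda^2+1&\lambda^2+4&4&4&5&5&\emptyset\\
\lambda^2+4&(\lambda^2+9)/2&4&3&4&4&[4,5)
\end{array}
\end{equation}

\section{Proofs of the spreading results}\label{sec:spread}

We rescale time so that the time period is $1/d$. We fix $\delta_0>0$ such that $A^{\delta_0}$ has the same arrows as $A$. For $\delta\in[0,\delta_0]$, the principal eigenvalue associated with $A_B^\delta$ is denoted by $H^\delta_B$. The letters $C$ and $\theta$ stand for positive constants that may change from line to line.

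\subsection{Principal eigenvalues and correctors}

Fix $B$, $z$ and $\delta$, and omit them from the notation. Let $Z_k=e^{-z\cdot x+Ht}\varphi_k$. If $w_k=Z_kW_k$, then
\[
(w_t-\cL w-A_B^\delta w)_k=Z_k(\cG W)_k,
\]
where
\[
(\cG W)_k=\partial_tW_k-\operatorname{tr}(\sigma_k\nabla^2W_k)-b_k\cdot\nabla W_k-\sum_{l\ne k}m_{kl}(W_l-W_k).
\]
The coefficients $b_k=q_k+2\sigma_k\nabla\log Z_k$ and $m_{kl}=a^\delta_{kl}\varphi_l/\varphi_k\ge0$ are bounded and periodic. By the strong maximum principle, a periodic $\Psi$ with $\cG\Psi\ge0$ is a constant multiple of $\one=(1,\dots,1)$. The Fredholm alternative then gives:

\smallskip\noindent
{\bf(F)} \emph{For each bounded periodic $F$ there is a unique number $\bar F$ such that $\cG\Psi=F-\bar F\one$ has a periodic solution. If $F\ge0$ and $F\not\equiv0$, then $\bar F>0$.}

\begin{proof}[Proof of Proposition \ref{prop:H}]
By (F), the principal eigenvalue is algebraically simple. The implicit function theorem shows that $H$ and $\varphi\in W^{2,1}_p$ depend analytically on $z$ and on the matrix, taken in the supremum norm. In particular, locally uniformly in $z$,
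\begin{equation}\label{lip}
|H^\delta_B-H_B|+|\nabla H_B^\delta-\nabla H_B|\le C\delta .
\end{equation}
For small $\alpha$, the vector with one component equal to $e^{-z\cdot x+(\alpha|z|^2-1/\alpha)t}$ and the others zero is a subsolution. Comparing it with $Z$ gives the lower bound on $H$.

Now set
\[
\vv=\nabla H(z),\quad Q=\tfrac12\nabla^2H(z),\quad\chi_k=-\nabla_z\log\varphi_k,\quad\psi_k=\tfrac12\nabla_z^2\log\varphi_k,\quad Y_k=x-\vv t+\chi_k .
\]
The derivatives of $Z$ with respect to $z$ solve the same linear system as $Z$. Therefore
\begin{equation}\label{exact}
\cG Y=0,\qquad\cG\big(Y\otimes Y+2tQ+2\psi\big)=0 .
\end{equation}
For a smooth function $g(t,y)$, the chain rule, Taylor's formula and $\cG Y=0$ give
\begin{equation}\label{chain}
\big(\cG\,g(t,Y)\big)_k=(g_t-\Sigma_k:\nabla^2g)(t,Y_k)+O(|\nabla^3g|),
\end{equation}
where
\[
\Sigma_k=(\nabla Y_k)\sigma_k(\nabla Y_k)^T+\tfrac12\sum_{l\ne k}m_{kl}(\chi_l-\chi_k)\otimes(\chi_l-\chi_k),
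\]
and the remainder is evaluated within a bounded distance of $Y_k$. Taking $g$ quadratic and using \eqref{exact}, we obtain
\begin{equation}\label{cell}
(\cG\psi)_k=\Sigma_k-Q .
\end{equation}
For $p\neq0$ the function $p\cdot\Sigma_kp$ is nonnegative. It is not identically zero, because $p\cdot Y_k$ is not constant in $x$. Hence $p\cdot Qp>0$ by (F).
\end{proof}

The above applies to every $\delta\in[0,\delta_0]$, with bounds that are uniform in $\delta$ and locally uniform in $z$.

\begin{lem}[Self-similar approximate solutions]\label{lem:ss}
Let $G$ be smooth on $\R^N$, $n>0$ and $y_*\in\R^N$. Put $s=t+\mathrm{const}$, $\zeta_k=(Y_k+y_*)/\sqrt s$ and
\[
W_k=s^{-n}\big(G(\zeta_k)+s^{-1}\psi_k:\nabla^2G(\zeta_k)\big).
\]
Then, for $s\ge1$,
\[
(\cG W)_k=-s^{-n-1}\big(\mathcal NG(\zeta_k)+\mathcal R_k\big),\qquad\mathcal NG=nG+\tfrac12\zeta\cdot\nabla G+Q:\nabla^2G,
\]
where
\[
|\mathcal R_k|\le Cs^{-1/2}\sup_{|\zeta-\zeta_k|\le C}\big(|\nabla^2G|+|\zeta\cdot\nabla(\nabla^2G)|+|\nabla^3G|+|\nabla^4G|\big).
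\]
\end{lem}

\begin{proof}
Let $g=s^{-n}G((y+y_*)/\sqrt s)$, so that $W_k=g(t,Y_k)+\psi_k:\nabla^2g(t,Y_k)$. By the product rule and \eqref{cell},
\[
\big(\cG(\psi:\nabla^2g(t,Y))\big)_k=(\Sigma_k-Q):\nabla^2g+O\big(|\nabla^2g_t|+|\nabla^3g|+|\nabla^4g|\big).
\]
Adding \eqref{chain}, we find $g_t-Q:\nabla^2g$ plus a remainder of the same form. This is the claim.
\end{proof}

\begin{lem}[On the speed $c^\dagger$]\label{lem:c}
Let $c=c^\dagger$, and consider only reached classes.
\begin{enumerate}
\item The viable classes can be given numbers $\lambda_B>0$ such that $H_B(\lambda_B\ee)\le c\lambda_B$, and $\lambda_B\le\lambda_{B'}$ whenever $B'\preceq B$.
\item There are classes $B'\preceq B$ with $B$ growing, and numbers $\lambda>0$, $\vartheta\in(0,1)$, such that the vectors $\vv_1=\nabla H_{B'}(\lambda\ee)$ and $\vv_2=\nabla H_B(\lambda\ee)$ satisfy
\[
H_{B'}(\lambda\ee)=H_B(\lambda\ee)=c\lambda,\qquad\vv_1\cdot\ee\ge c,\qquad\big(\vartheta\vv_1+(1-\vartheta)\vv_2\big)\cdot\ee=c .
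\]
\end{enumerate}
\end{lem}

\begin{proof}
The inequality $c\ge c_{B'B}$ says that both intervals $[\lambda^-,\lambda^+]$ are nonempty and that $\lambda_B^-\le\lambda_{B'}^+$. So (i) holds with $\lambda_{B'}=\max\{\lambda_B^-:B\succeq B'\text{ growing}\}$.

If $c=c_B$ for some growing class, then (ii) holds with $B'=B$ and $\lambda=\lambda_B^\pm$. Otherwise choose a pair with $c=c_{B'B}$. Both intervals then have nonempty interior. If $\lambda_B^-<\lambda_{B'}^+$, interior points $\mu<\lambda$ of these intervals would give $c_{B'B}<c$, by strict convexity. Hence $\lambda_B^-=\lambda_{B'}^+=:\lambda$, and strict convexity gives $\vv_2\cdot\ee<c<\vv_1\cdot\ee$.
\end{proof}

\subsection{Lower estimates without a comparison principle}

In this subsection $u$ is any solution with $|u|\le M$, and the constants depend only on the system, on $M$ and on the stated parameters. By Assumption~\ref{A1}(i) and the Lipschitz continuity of $f$, we have $f_k\ge-Ku_k$ on the range of $u$.

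\begin{lem}[A crude Harnack inequality]\label{lem:harnack}
For each $a\ge1$ there is $C$ with the following properties.
\begin{enumerate}
\item $u_k(t+s,y)\ge e^{-Cs}\int_{\Ball(x,a)}u_k(t,\cdot)$ for all $k$, $t\ge0$, $s\ge1$ and $|y-x|\le as$.
\item Let $E$ be $V$ or an initial class. For each $(t,x)$ with $t\ge1$ there is $k\in E$ such that $u_k(t+s,y)\ge e^{-Cs}|u_E(t,x)|$ for all $s\ge1$ and $|y-x|\le as$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $u_k$ is a supersolution of $\partial_t-\cL_k+K$. The fundamental solution of this operator is continuous and positive \cite{Fri}. By periodicity it is bounded below for time lags in $[1,2]$ and bounded displacements. Iterating along the segment from $x$ to $y$ gives (i).

No arrow enters $E$ from outside, so $|\partial_tu_E-\cL u_E|\le C|u_E|$. Interior estimates give
\[
|u_E(t,x)|\le C\int_{t-1}^t\int_{\Ball(x,1)}|u_E|_1 .
\]
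Thus $\int_{\Ball(x,1)}u_k(t',\cdot)\ge\theta|u_E(t,x)|$ for some $k\in E$ and $t'\in[t-1,t]$, and (i) applies.
\end{proof}

\begin{lem}[Transfer along arrows]\label{lem:transfer}
For each $R\ge1$ there are $R',\theta>0$ with the following property. Let $w\ge0$ satisfy $w_t-\cL w\ge A^{\delta_0}w$ in $[t_0,t_0+1]\times\Ball(x_0,R')$, and let $w_l(t_0,\cdot)\ge m$ on $\Ball(x_0,1)$. Then $w_k(t_0+1,\cdot)\ge\theta m$ on $\Ball(x_0,R)$ for every $k\succeq l$.
\end{lem}

\begin{proof}
Choose $R'>R$ so that every ball of radius $R'$ contains a period cell. Compare $w$ with the solution of the linear Dirichlet problem in $\Ball(x_0,R')$ whose initial datum is $m$ times a fixed bump in the component $l$. By the strong maximum principle, a positive component makes each of its direct successors positive within one time period. A shortest chain has at most $d-1$ arrows. The resulting bound is continuous and periodic in $(t_0,x_0)$, hence uniform.
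\end{proof}

Under \eqref{feed}, the same comparison applies to $u$ anywhere, with diagonal entries $-K$ and a bump so small that the linear solution stays below $r$. With Lemma~\ref{lem:harnack}(ii), this gives the componentwise bounds of Remark~\ref{rem:coupled}.

The next lemma propagates a lower bound along a line with only a polynomial loss. It requires information only within a bounded distance behind the line.

\begin{lem}[Estimate along a line]\label{lem:tube}
Let $B$ be a class and $J\subset\R^N$ a compact set. There are $R,n_0>0$ such that the following holds for $z\in J$, $\delta\in[0,\delta_0]$ and $\tau\ge1$. Put
\[
\vv=\nabla H_B^\delta(z),\qquad\gamma=H_B^\delta(z)-z\cdot\vv,\qquad y=x-x_0-\vv(t-t_0).
\]
Let $w\ge0$ satisfy $w_t-\cL w\ge A^\delta w$ in $\{t_0\le t\le t_0+\tau,\ y\cdot\ee\ge-R,\ |y|\le R\sqrt\tau\}$. If $w_l(t_0,\cdot)\ge m$ on $\Ball(x_0,1)$ for some $l\preceq B$, then
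\[
w_B(t_0+\tau,\cdot)\ge m(1+\tau)^{-n_0}e^{\gamma\tau}\one\quad\text{on }\Ball(x_0+\tau\vv,1).
\]
\end{lem}

\begin{proof}
Let $G(\zeta)=e^{a(1-|\zeta-\ee|^2)}-1$. On the sphere $|\zeta-\ee|=1$ we have $G=0$ and
\[
\mathcal NG=4a^2(\zeta-\ee)\cdot Q(\zeta-\ee)-2a\operatorname{tr}Q-a\,\zeta\cdot(\zeta-\ee).
\]
This is positive if $a$ is large. Since $G>0$ inside the sphere, we can then choose $n$ so that $\mathcal NG\ge\theta$ on a neighborhood of the closed ball.

Let $b\ge1+\max_k\|\chi_k\|_\infty$ and $s=s_0+t-t_0-1$. Define $W$ as in Lemma~\ref{lem:ss}, with $\zeta_k=(y+\chi_k+2b\ee)/\sqrt s$. Consider the domain
\[
\mathcal D=\{t_0+1\le t\le t_0+\tau,\ |y+2b\ee-\sqrt s\,\ee|\le\sqrt s+b\}.
\]
If $s_0$ is large, the following three facts hold.
\begin{itemize}
\item In $\mathcal D$ we have $|\zeta_k-\ee|\le1+2b/\sqrt s$, so $\cG W\le0$.
\item On the lateral boundary we have $|\zeta_k-\ee|\ge1+1/\sqrt s$. Thus $G(\zeta_k)\le-\theta/\sqrt s$ and $W\le0$.
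\item For $|y|\le1$ we have $\sqrt s\,\zeta_k\cdot\ee\ge1$ and $\sqrt s\,|\zeta_k|\le3b$. Thus $G(\zeta_k)\ge a/\sqrt s$ and $W_k\ge\theta s^{-n-1/2}$.
\end{itemize}
For large $R$, the domain $\mathcal D$ lies in the region of the statement, and Lemma~\ref{lem:transfer} gives $w_B\ge\theta m\one$ on its initial section. Since $w_B$ is a supersolution for the cooperative matrix $A_B^\delta$, comparison yields
\[
w_k\ge\theta m\,e^{-z\cdot y+\gamma(t-t_0)}\varphi_kW_k\quad\text{in }\mathcal D,\qquad k\in B.
\]
The third fact concludes the proof.
\end{proof}

\begin{lem}[Growth]\label{lem:growth}
Let $B$ be growing and $\vv\in\cS_B$. There are $r_1,R,\tau>0$ with the following property. Suppose that $u_l(t_0,\cdot)\ge m$ on $\Ball(x_0,1)$ for some $l\preceq B$, and that $2^jm>r_1$ for an integer $j\ge1$. Then $|u|>r_1$ somewhere in
\[
\{t_0\le t\le t_0+j\tau,\ |x-x_0-\vv(t-t_0)|\le R\}.
\]
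\end{lem}

\begin{proof}
For small $\delta>0$ we have $\gamma:=\min_z(H_B^\delta(z)-z\cdot\vv)>0$, and $\nabla H_B^\delta(z)=\vv$ at the minimizer. Choose $r_1$ so that $f\ge A^\delta u$ for $|u|\le r_1$, and $\tau\ge1$ so that $(1+\tau)^{-n_0}e^{\gamma\tau}\ge2$. If $|u|\le r_1$ in the whole tube, $j$ applications of Lemma~\ref{lem:tube} give $2^jm\le r_1$.
\end{proof}

\begin{lem}[Non-viable components]\label{lem:decay}
For each $r>0$ there are $\eta,R>0$ such that $|u(t,x)|\le r$ whenever $t\ge R$ and $|u_V|\le\eta$ on $[t-R,t]\times\Ball(x,R)$.
\end{lem}

\begin{proof}
Otherwise, translating by periods and using parabolic compactness, we obtain a nonzero bounded entire solution with $u_V=0$ up to some time. As $u_V$ is a subsolution of a linear cooperative system, $u_V\equiv0$. This contradicts Assumption~\ref{A2}.
\end{proof}

This lemma is trivial when all indices are viable. Apart from the constant $K$, it is the only place in this subsection where the bound $M$ is used.

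\begin{lem}[Regeneration]\label{lem:regen}
Choose $\vv_B\in\cS_B$ for each terminal class $B$. There are $\eta_1\in(0,\frac12]$ and $R,C>0$ with the following property. If $t_0\ge1$ and $|u_V(t_0,x_0)|\ge m$ with $0<m\le\frac12$, there are a terminal class $B$ and a point $(t_1,x_1)$ such that
\[
|u_V(t_1,x_1)|\ge\eta_1,\qquad1\le t_1-t_0\le C|\log m|,\qquad|x_1-x_0-\vv_B(t_1-t_0)|\le R .
\]
\end{lem}

\begin{proof}
Take $r_1$ so that Lemma~\ref{lem:growth} applies to all the pairs $(B,\vv_B)$. Let $\eta_1,R_1$ be given by Lemma~\ref{lem:decay} with $r=r_1$, and put $t'=t_0+1+R_1$. By Lemma~\ref{lem:harnack}(ii) there is a viable index $l$ such that $u_l(t',\cdot)\ge\theta m$ on $\Ball(x_0+\vv_B(t'-t_0),1)$ for every terminal $B$.

Choose a terminal class $B\succeq l$. Lemma~\ref{lem:growth} gives a point where $|u|>r_1$, within a bounded distance of the line of velocity $\vv_B$, at a time in $[t',t'+C|\log m|]$. By Lemma~\ref{lem:decay}, $|u_V|>\eta_1$ somewhere in the backward box of size $R_1$ at this point.
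\end{proof}

\begin{prop}[Persistence]\label{prop:persist}
There are $\eta,C>0$ with the following property. Suppose that $t_0\ge1$, that $|u_V(t_0,x_0)|\ge m$ with $0<m\le\frac12$, and that $t\ge t_0+C|\log m|$.
\begin{enumerate}
\item We have $|u_V(t,x)|\ge\eta$ for some $x$ with $|x-x_0|\le C(t-t_0)$.
\item If a vector $\vv_0$ in the intersection \eqref{K} is fixed, one can take $x=x_0+\vv_0(t-t_0)$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:regen} once, and then repeatedly with $m=\eta_1$. We get points $(t_j,x_j)$ where $|u_V|\ge\eta_1$, with $1\le t_{j+1}-t_j\le C$ and $|x_{j+1}-x_j|\le C$ for $j\geq1$. Lemma~\ref{lem:harnack}(ii), applied at the last point with $t_j\le t-1$, gives (i).

For (ii), take $\vv_B=\vv_0$ for all $B$. Each point $(t_j,x_j)$ is within distance $R$ of the line $x=x_0+\vv_0(t-t_0)$, provided that we restart from this line at each step. We can do so, because Lemma~\ref{lem:harnack}(ii) gives $|u_V|\ge\theta\eta_1$ on the line at time $t_j+1$. We conclude as before.
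\end{proof}

\subsection{Position of the front: proof of Theorem \ref{thm:speed}}\label{ss:front}

Let $c=c^\dagger$ and $\xi=x\cdot\ee-ct$. The components in classes that are not reached form a subsolution of a linear cooperative system with zero data. They vanish identically, and we ignore them.

\step1 \emph{Upper bound.} Let $j_B$ be the number of classes $B'\prec B$. With the exponents of Lemma~\ref{lem:c}(i), define for each viable class
\[
\overline u_B=C_B(1+t)^{j_B}e^{-\lambda_B\xi}\varphi_{B,\lambda_B\ee}.
\]
Then $(\partial_t-\cL-A_B)\overline u_B\ge j_B\overline u_B/(1+t)$. For $B'\prec B$ we have $j_{B'}\le j_B-1$ and $\lambda_{B'}\ge\lambda_B$. Choosing the constants $C_B$ successively, we can therefore make $\overline u$ a supersolution of $w_t=\cL w+A_Vw$ in $\{\xi\ge0\}$. We can also ensure that it exceeds $u_{0,V}$ initially and $M$ on $\{\xi=0\}$. Thus, for some $\lambda_0>0$,
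\begin{equation}\label{upper}
|u_V|\le C(1+t)^de^{-\lambda_0\xi}\qquad\text{for }\xi\ge0 .
\end{equation}
If $A$ is fully coupled, the comparison can be made on all of $\R^N$, and $M$ is not needed.

Under Assumption~\ref{A3} the non-viable classes are decaying. We give them a common small exponent $\lambda_B>0$, and the same argument proves \eqref{upper} for $|u|$. In general, \eqref{upper} and Lemma~\ref{lem:decay} give a constant $C_1\geq1$ such that
\begin{equation}\label{ahead}
\sup_{\xi\ge C_1\log t}|u(t,x)|\to0\qquad\text{as }t\to+\infty.
\end{equation}
This proves the upper bound in the theorem.

It follows that there is a nondecreasing function $h$, with $\log T\le h(T)=o(T)$, such that for large $T$
\begin{equation}\label{lin}
u_t-\cL u\ge A^{h(T)/T}u\quad\text{in }\Omega_T=\{h(T)\le t\le T,\ \xi\ge h(T)\}.
\end{equation}
Under Assumption~\ref{A3} we take for $h(T)$ a large multiple of $\log T$. In general, let $\varepsilon(T)$ be the supremum of $\omega(|u|)$ over $\{t\ge\sqrt T,\ \xi\ge C_1\log t\}$. It tends to $0$ by \eqref{ahead}, and we take the running maximum of $\max(\sqrt T,T\varepsilon(T))$.

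\step2 \emph{A small lower bound at the front.} Take $B',B,\lambda,\vartheta,\vv_1,\vv_2$ from Lemma~\ref{lem:c}(ii). Put $\mathbf w=\vartheta\vv_1+(1-\vartheta)\vv_2$, so that $\mathbf w\cdot\ee=c$. Choose $l\preceq B'$ with $u_{0,l}\not\equiv0$, and fix $R_0,m_0>0$. We claim that there are $C,T_0$ such that
\begin{equation}\label{key}
|u_V(T,y+T\mathbf w)|\ge e^{-Ch(T)}\quad\text{for all $T\ge T_0$ and all $y\perp\ee$ with }\int_{\Ball(y,R_0)}u_{0,l}\ge m_0 .
\end{equation}
Write $h=h(T)$ and $\delta=h/T$, and put
\[
\tau_1=\vartheta(T-2h),\quad\tau_2=(1-\vartheta)(T-2h),\quad\vv_1^\delta=\nabla H^\delta_{B'}(\lambda\ee),\quad\vv_2^\delta=\nabla H^\delta_B(\lambda\ee).
\]
Consider the broken line that starts at time $h$ from the point $y+(c+a)h\ee$, where $\xi=ah$. It moves with velocity $\vv_1^\delta$ for a time $\tau_1$, and then with velocity $\vv_2^\delta$ for a time $\tau_2$.

With $\vv_i$ in place of $\vv_i^\delta$, we would have $\xi\ge ah$ all along this line, by Lemma~\ref{lem:c}(ii). By \eqref{lip}, the two broken lines differ by at most $C_2h$, with $C_2$ independent of $a$. Take $a=C_2+2$. Then $\xi\ge2h$ on our line, and for large $T$ the regions required by Lemma~\ref{lem:tube} around its two segments lie in $\Omega_T$.

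Lemma~\ref{lem:harnack}(i) gives $u_l\ge e^{-Ch}$ on the unit ball around the starting point. We apply Lemma~\ref{lem:tube} with $z=\lambda\ee$, first to $B'$ and then to $B$. By \eqref{lip}, the two exponents add up to
\[
\gamma_1\tau_1+\gamma_2\tau_2=\sum_{i=1,2}\tau_i(c\lambda-\lambda\vv_i\cdot\ee)+O(\delta T)=O(h).
\]
The polynomial factors are at least $e^{-Ch}$, since $h\ge\log T$. Hence $u_B\ge e^{-Ch}\one$ at time $T-h$, on a unit ball within distance $Ch$ of $y+T\mathbf w$. Lemma~\ref{lem:harnack}(i) now gives \eqref{key}.

\step3 \emph{Conclusion.} Choose $R_0,m_0$ so that $y=0$ is allowed in \eqref{key}. Given a large $t$, put $T=t-C_3h(t)$. Then $|u_V(T,T\mathbf w)|\ge e^{-Ch(t)}$. If $C_3$ is large, Proposition~\ref{prop:persist}(i) gives a point $x$ with $|u(t,x)|\ge\eta$ and $x\cdot\ee\ge ct-Ch(t)$. \qed

\subsection{Behind the front: proof of Theorem \ref{thm:wake}}

\noindent\emph{Proof of (i).} We keep the notation of Section~\ref{ss:front}. Let $\vv_0$ belong to the intersection \eqref{K}. Some terminal class $B$ is reached, so $\vv_0\cdot\ee<c_B\le c$. As $u_0$ is front-like, \eqref{key} holds for all $y\perp\ee$. Thus $|u_V(T,\cdot)|\ge e^{-Ch(T)}$ on the whole hyperplane $x\cdot\ee=cT$, for $T\ge T_0$.

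Let $t$ be large and $\xi=x\cdot\ee-ct\le-C_3h(t)$. The line of velocity $\vv_0$ through $(t,x)$ meets $\{\xi=0\}$ at the time
\[
T=t+\frac{\xi}{c-\vv_0\cdot\ee}\le t-\frac{C_3h(t)}{c-\vv_0\cdot\ee}.
\]
If $T\ge T_0$, we apply Proposition~\ref{prop:persist}(ii) from this point with $m=e^{-Ch(t)}$, which is possible for large $C_3$. If $T<T_0$, then at time $1$ the line lies in a fixed half-space $\{x\cdot\ee\le C\}$. There $|u_V(1,\cdot)|$ has a positive lower bound by Lemma~\ref{lem:harnack}(i), and we apply the same proposition from time $1$. In both cases $|u(t,x)|\ge\eta$. \qed

\medskip\noindent\emph{Proof of (ii).} By Assumption~\ref{A4}, all solutions are bounded.

\step1 \emph{A velocity at which no class can remain.} The function $H_B^*(\vv)=\max_z(z\cdot\vv-H_B(z))$ is smooth, convex and coercive, and $\cS_B=\{H_B^*<0\}$. Let $\vv$ minimize the maximum of $H_B^*$ over the terminal classes. Let $\mathcal T$ be the set of terminal classes that achieve this maximum at $\vv$. Since \eqref{K} fails, $H_B^*(\vv)\ge0$ for $B\in\mathcal T$.

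Put $z_B=\nabla H_B^*(\vv)$. Then $\nabla H_B(z_B)=\vv$ and $H_B(z_B)\le z_B\cdot\vv$, so that $z_B\ne0$. By minimality, $0$ lies in the convex hull of $\{z_B:B\in\mathcal T\}$. Therefore the half-spaces $\{z_B\cdot x\le0\}$, $B\in\mathcal T$, cover $\R^N$.

\step2 \emph{A solution with a hole.} Let $\phi:\R\to[0,1]$ be continuous, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,+\infty)$. Let $u^*$ be the solution with $u^*_B(0,x)=\phi(z_B\cdot x)\one$ for $B\in\mathcal T$, and all other components initially zero. Then $|u^*_V(0,\cdot)|\equiv1$. The only viable classes reached are those of $\mathcal T$, and none of them precedes another. So each $u^*_B$, $B\in\mathcal T$, is a subsolution of $w_t=\cL w+A_Bw$.

We use Lemma~\ref{lem:ss} with $z=z_B$, $\delta=0$, $y_*=0$, $s=t+s_0$, $n=1/16$ and
\[
G(\zeta)=\frac1{16\varrho+(z\cdot\zeta)^2},\qquad\varrho=z\cdot Qz .
\]
Writing $p=z\cdot\zeta$, and using $8\varrho G\le\frac12$, we find
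\[
-\frac{\mathcal NG}{G}=-\frac1{16}+p^2G+2\varrho G-8\varrho p^2G^2\ge-\frac1{16}+\frac{2\varrho+p^2/2}{16\varrho+p^2}\ge\frac1{16}.
\]
The derivatives of $G$ that appear in Lemma~\ref{lem:ss} are bounded by $CG(\zeta_k)$. Hence, for large $s_0$, we have $\cG W\ge0$, and $W_k$ is comparable to $s^{-1/16}G(\zeta_k)$. A multiple of $W$ dominates $e^{z\cdot x}\phi(z\cdot x)$ at $t=0$. By comparison,
\[
|u_B^*(t,x)|\le C(1+t)^{-1/16}e^{-z_B\cdot(x-\vv t)}.
\]
Thus $u^*_V\to0$ at bounded distances from the ray $x=\vv t$. Lemma~\ref{lem:decay} gives $|u^*(t,\vv t)|\to0$.

\step3 \emph{A front-like solution with holes.} For each integer $j\ge1$, choose $R_j$ with the following property: any solution whose data lie in $[0,1]^d$ and agree with those of $u^*$ on $\Ball(0,R_j)$ is within $1/j$ of $u^*$ at the point $(j,j\vv)$. This is possible by continuous dependence in the locally uniform topology. Choose periods $x_j$ such that the balls $\Ball(x_j,R_j+1)$ are disjoint and contained in $\{x\cdot\ee\le-j^2\}$.

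For $B\in\mathcal T$, let $u_{0,B}=\phi(x\cdot\ee)\one$ outside these balls. In the $j$-th ball, let
\[
u_{0,B}(x)=\max\big\{\phi(z_B\cdot(x-x_j)),\,1-\phi(|x-x_j|-R_j)\big\}\one .
\]
The other components are zero. This datum is front-like, and $|u(j,x_j+j\vv)|\to0$ as $j\to+\infty$. For any $c$, we have $(x_j+j\vv)\cdot\ee\le cj$ when $j$ is large. \qed

\section{Traveling waves}\label{sec:TW}

We now prove Theorem~\ref{thm:TW}. Assumption~\ref{A2} holds because no class is neutral. For a given class $B$, put
\[
P=\partial_t-\cL-A_B,\qquad\Phi_\lambda=e^{-\lambda\xi}\varphi_{B,\lambda\ee},\qquad g(\lambda)=c\lambda-H_B(\lambda\ee).
\]
Then $P\Phi_\lambda=g(\lambda)\Phi_\lambda$. Denoting $\partial_\lambda$ by a dot, we have $-\dot\Phi_\lambda\sim\xi\Phi_\lambda$ and $\ddot\Phi_\lambda\sim\xi^2\Phi_\lambda$ as $\xi\to+\infty$. We call $B$ \emph{critical} if $\lambda_B^-=\lambda_B^+$. At this value $g=g'=0$ and $P\dot\Phi_\lambda=0$.

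By uniqueness, these functions are pulsating, and so are the solutions given by (F) for pulsating $F$. The slabs $\{|\xi|\le R\}$ are compact modulo the translations of Definition~\ref{def:TW}. For a bounded pulsating entire solution, Lemma~\ref{lem:harnack}(ii) therefore takes the following form.

\smallskip\noindent
{\bf(H)} \emph{Let $E$ be $V$ or an initial class. If $|u_E|\ge m$ at one point of $\{\xi=\xi_0\}$, then some $k\in E$ satisfies $u_k\ge\theta_Rm$ on the whole slab $\{|\xi-\xi_0|\le R\}$.}

\subsection{Lower barriers}

Let $\varepsilon(\xi)=C_0e^{-\kappa\xi}$ with $C_0,\kappa>0$, and put $P_\varepsilon w=Pw+\varepsilon(\xi)|w^+|_1\one$. If $P_\varepsilon w\le S$, then
\begin{equation}\label{plus}
\partial_tw_k-\cL_kw_k\le(A_B^{\varepsilon(\xi)}w^+)_k+S_k\qquad\text{wherever }w_k>0 .
\end{equation}

\begin{lem}[Comparison]\label{lem:sweep}
Let $U\gg0$ and $w$ be pulsating. Assume that, in $\{\xi\ge R\}$,
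\[
U_t-\cL U-A_B^{\varepsilon(\xi)}U\ge S\ge0,\qquad P_\varepsilon w\le S .
\]
If $w\le U$ on $\{\xi=R\}$ and $w\le0$ for large $\xi$, then $w\le U$ in $\{\xi\ge R\}$.
\end{lem}

\begin{proof}
Otherwise $\Theta=\max w_k/U_k>1$ is attained for some $k$, at a point with $\xi>R$. The function $D=\Theta U-w^+$ is nonnegative. By \eqref{plus}, $\partial_tD_k-\cL_kD_k\ge(a_{kk}-\varepsilon)D_k$ wherever $w_k>0$, and hence near each zero of $D_k$. By the strong maximum principle, $D_k$ vanishes on a whole time slice of $\{\xi>R\}$. This is impossible for large $\xi$.
\end{proof}

The following barriers are classical for KPP equations; compare \cite{GM1,GN}.

\begin{lem}\label{lem:sub}
Let $B$ be growing, $c\ge c_B$ and $\lambda=\lambda_B^-$. For each large $R$ there is a pulsating function $\underline w_B$ such that $P_\varepsilon\underline w_B\le0$ in $\{\xi\ge R\}$ and $\underline w_B\ll0$ on $\{\xi=R\}$. As $\xi\to+\infty$, we have $\underline w_B\sim\xi\Phi_\lambda$ if $B$ is critical, and $\underline w_B\sim\Phi_\lambda$ otherwise.
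\end{lem}

\begin{proof}
Take $\mu\in(\lambda,\lambda+\kappa)$, with $\mu<\lambda_B^+$ if $B$ is not critical. For $\Lambda\ge1$ put
\[
\underline w_B=\Phi_\lambda-\Lambda\Phi_\mu\quad\text{(non-critical case)},\qquad\underline w_B=-\dot\Phi_\lambda-\Lambda\Phi_\lambda+\Phi_\mu\quad\text{(critical case)}.
\]
In both cases $P\underline w_B\le-|g(\mu)|\Phi_\mu$, while $\varepsilon|\underline w_B^+|_1\le C\xi e^{-(\lambda+\kappa)\xi}$ for $\xi\ge1$, uniformly in $\Lambda$. So the differential inequality holds for large $R$. It remains to choose $\Lambda$ large.
\end{proof}

\subsection{The conditions are necessary}

Let $u$ be a positive traveling wave.

\step1 \emph{Conditions {\rm(W1)} and {\rm(W2)}.} If an initial class $B$ were decaying, we would have $u_B\le Ce^{H_B(0)(t-s)}\varphi_{B,0}$ for all $s<t$, and so $u_B\equiv0$. If $c<c_B$ for a growing class, choose $\vv\in\cS_B$ with $\vv\cdot\ee>c$. A tube of velocity $\vv$ that starts at large $\xi$ remains in the region where $|u|\le r_1$. This contradicts Lemma~\ref{lem:growth}.

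\step2 \emph{Exponential decay.} The set where $|u_V|\ge\eta_1$ is contained in some $\{\xi\le\xi^*\}$. If $|u_V|=m\le\frac12$ at a point of level $\xi$, Lemma~\ref{lem:regen} gives $\xi-C|\log m|\le\xi^*$. Hence $|u_V|\le Ce^{-\nu\xi}$ everywhere, for all small $\nu>0$.

The non-viable classes are decaying, so they satisfy $g(\nu)>0$ for small $\nu$. Taking them in increasing order, we compare $u_B$ with $C\Phi_\nu+Ce^{H_B(0)(t-s)}\varphi_{B,0}$ and let $s\to-\infty$. This gives $|u|\le Ce^{-\nu\xi}$. By Assumption~\ref{A3}, there is a function $\varepsilon$ of the above form such that
\begin{equation}\label{eps}
u_t-\cL u\ge A^{\varepsilon(\xi)}u\qquad\text{for large }\xi.
\end{equation}
By Lemma~\ref{lem:transfer}, a bound $u_l\ge\theta e^{-\rho\xi}$ for large $\xi$ therefore passes to every $k\succeq l$.

\step3 \emph{Each class satisfies $u_B\ge\theta e^{-\rho_B\xi}\one$ for large $\xi$.} First let $B$ be any class, $\lambda=\lambda_B^+$ and $\mu=\lambda+\kappa/2$, so that $g(\mu)<0$. Let $\Xi=-\dot\Phi_\lambda$ if $B$ is critical, and $\Xi=\Phi_{\lambda_B^-}$ otherwise. Then $P\Xi\ge0$, and $\Xi_k/(\Phi_\lambda)_k\to+\infty$ as $\xi\to+\infty$. For $\varsigma>0$, the function
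\[
w=\Phi_\lambda+\Phi_\mu-\varsigma\Xi
\]
is negative for large $\xi$. It satisfies $P_\varepsilon w\le0$ in $\{\xi\ge R\}$, with $R$ independent of $\varsigma$. We apply Lemma~\ref{lem:sweep} to $u_B$ and $\theta w$, with $\theta$ independent of $\varsigma$, and let $\varsigma\to0$. This gives $u_B\ge\theta\Phi_{\lambda_B^+}$.

Now let $B$ be initial and $\lambda=\lambda_B^->0$. The quotient $W_k=u_k/(\Phi_\lambda)_k$, $k\in B$, satisfies $\cG W\le0$ and tends to $0$ as $\xi\to-\infty$. By the strong maximum principle, its maximum over $\{\xi\le\xi_0\}$ is attained on $\{\xi=\xi_0\}$. So each level $\xi_0\ge0$ contains a point where $|u_B|\ge\theta e^{-\lambda\xi_0}$. By (H) and Lemma~\ref{lem:transfer}, this bound holds for all components of $B$ at all points with large $\xi$.

\step4 \emph{Condition {\rm(W3)}.} Suppose that $B'\prec B$, that $B$ is growing, and that $\rho_{B'}\le\lambda:=\lambda_B^-$. Choose $l\succeq B'$ outside $B$ with an arrow into $B$. By Steps 2 and 3, $u_l\ge\theta e^{-\lambda\xi}$ for large $\xi$. Put $F_k=a_{kl}^{\delta_0}/(\varphi_{B,\lambda\ee})_k$ for $k\in B$, so that $F\ge0$ and $F\not\equiv0$. With componentwise products, \eqref{eps} gives
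\[
\partial_tu_B-\cL u_B-A_B^{\varepsilon(\xi)}u_B\ge S:=\theta\,\Phi_\lambda F\qquad\text{for large }\xi .
\]
By (F), there are $\bar F>0$ and a periodic $\Psi$ with $P(\Phi_\lambda\Psi)=\Phi_\lambda(F-\bar F\one)$. Let
\[
\Xi=\dot\Phi_\lambda/g'(\lambda)\quad\text{(non-critical case)},\qquad\Xi=\ddot\Phi_\lambda/g''(\lambda)\quad\text{(critical case)}.
\]
Here $g'(\lambda)>0$ in the first case and $g''(\lambda)<0$ in the second. In both cases $P\Xi=\Phi_\lambda$, and $\Xi$ is negative for large $\xi$. Hence $w_1=\theta(\Phi_\lambda\Psi+\bar F\Xi)$ satisfies $Pw_1=S$, and $w_1\le0$ in $\{\xi\ge R\}$ for large $R$.

Let $\underline w_B$ be given by Lemma~\ref{lem:sub} for this $R$. For every $\Theta>0$, the function $w=\Theta\underline w_B+w_1$ satisfies $P_\varepsilon w\le S$. It is negative on $\{\xi=R\}$. It is also negative for large $\xi$, because $\Xi$ has one more power of $\xi$ than $\underline w_B$. Lemma~\ref{lem:sweep} gives $u_B\ge\Theta\underline w_B+w_1$ for every $\Theta$. This is absurd, since $\underline w_B$ is positive somewhere.

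\subsection{The conditions are sufficient}

Assume (W1)--(W3), and fix $M$ as in Assumption~\ref{A4}. As in \cite{GM1}, we look for a fixed point of a shifted Poincar\'e map.

\step1 \emph{Upper barriers.} Let $\bar\rho_B=\min_{B'\preceq B}\rho_{B'}$, and let $j_B$ be the number of classes $B'\prec B$. Put $\nu_B=\lambda_B^-$ if $B$ is initial or critical. For the other classes put $\nu_B=\bar\rho_B-\varsigma j_B$, with $\varsigma>0$ small. By (W3), these last exponents lie in $(\lambda_B^-,\lambda_B^+)$, and
\[
0<\nu_B<\nu_{B'}\qquad\text{whenever }B'\prec B.
\]
Indeed, $\nu_{B'}\ge\bar\rho_{B'}-\varsigma j_{B'}$. This exceeds $\nu_B$ because $j_{B'}<j_B$ if $B$ is not critical, and because $\bar\rho_{B'}>\lambda_B^-$ if it is.

Let $\overline w_B=\Phi_{\nu_B}$ if $B$ is not critical. If $B$ is critical, let $\overline w_B=-\dot\Phi_{\nu_B}-\Phi_\mu$, where $\mu>\nu_B$ is smaller than every $\nu_{B'}$ with $B'\prec B$. For some large $R$, all these functions are positive and satisfy $P\overline w_B\ge0$ in $\{\xi\ge R\}$. If $B$ is not initial, then $P\overline w_B\ge\theta|\overline w_{B'}|\one$ there for every $B'\prec B$. Multiplying the $\overline w_B$ successively by large constants, we obtain a function $\overline w$ such that
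\[
\overline w_t-\cL\overline w\ge A\overline w\ \text{ in }\{\xi\ge R\},\qquad\overline w\ge M\one\ \text{ on }\{\xi=R\}.
\]

\step2 \emph{The fixed point.} Choose $\varepsilon$ so that $\omega(|\overline w|)\le\varepsilon(\xi)$ for large $\xi$. For the initial classes, take $\underline w_B$ from Lemma~\ref{lem:sub}, on $\{\xi\ge R'\}$ with $R'\ge R$ large. Choose $\theta$ so that $\theta\underline w_B\le\min(M\one,\overline w_B)$ there. Let $\mathcal K$ be the set of continuous functions $u_0$, invariant under $y_1,\dots,y_{N-1}$, that satisfy at $t=0$ the inequalities
\begin{equation}\label{box}
0\le u\le M\one,\qquad u\le\overline w\ \text{ in }\{\xi\ge R\},\qquad u_B\ge\theta\underline w_B\ \text{ in }\{\xi\ge R'\}\text{ for initial }B .
\end{equation}
This set is nonempty, convex, and closed for locally uniform convergence.

The solution issued from $u_0\in\mathcal K$ satisfies \eqref{box} at all times. The first inequality is preserved by Assumption~\ref{A4}, and the second by comparison with the linear system. The second implies \eqref{eps} in $\{\xi\ge R'\}$. The third then follows from \eqref{plus}, by comparison for the cooperative matrix $A_B^{\varepsilon(\xi)}$.

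Since the barriers are pulsating, the map $u_0\mapsto u(\tau_0,\cdot+y_0)$ sends $\mathcal K$ into itself. It is continuous and has relatively compact range. The Schauder--Tychonoff theorem gives a fixed point, and hence a pulsating entire solution satisfying \eqref{box}. It tends to $0$ as $\xi\to+\infty$. Its components in the initial classes are positive, and Lemma~\ref{lem:transfer} shows that all the others are positive too.

\step3 \emph{The limit $\xi\to-\infty$.} We use Lemma~\ref{lem:regen} with $\vv_B=\nabla H_B(0)$, noting that $\vv_B\cdot\ee<c_B\le c$. Let $R_2$ be the radius in that lemma. Call a level of $\xi$ \emph{occupied} if $|u_V|\ge\eta_1$ at one of its points. By the lemma, an occupied level exists.

If $\xi_0$ is occupied, (H) gives $|u_V|\ge\theta\eta_1$ on the level $\xi_0-R_2-1$. Lemma~\ref{lem:regen} then gives an occupied level in $[\xi_0-C,\xi_0-1]$. So the occupied levels tend to $-\infty$ with bounded gaps. By (H), $\liminf_{\xi\to-\infty}|u_V|>0$.

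\subsection{Waves with vanishing components}

Let $u$ be any traveling wave and let $E$ be the set of its nonzero components. These components are positive by Lemma~\ref{lem:harnack}(i). By Lemma~\ref{lem:transfer}, applied at large $\xi$, the set $E$ contains all successors of its elements. So $u$ is a positive wave of the subsystem indexed by $E$. By (W1), $E$ contains a growing class, and hence a terminal class $B$. By (W2), $c\ge c_B$.

Conversely, let $B$ be terminal and $c\ge c_B$. The subsystem formed by $B$ and its successors is invariant and satisfies (W1)--(W3). Its positive wave, extended by zero, is a wave of \eqref{sys}. The proof of Theorem~\ref{thm:TW} is complete. \qed

\section{Two-component systems}\label{sec:two}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Assumptions~\ref{A1}--\ref{A4} hold with $\omega(r)=Cr$. The class of $u$ is initial and precedes that of $v$, which is the only terminal class. Thus \eqref{K} holds. Since $c_{uv}\ge\max(c_u,c_v)$, formula \eqref{cdag} reduces to $c^\dagger=c_{uv}$. It remains to apply Theorems~\ref{thm:speed}, \ref{thm:wake} and~\ref{thm:TW}.
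\end{proof}

We now check \eqref{table}. For $\lambda^2+4$ we have $\lambda^\pm=(c\pm\sqrt{c^2-16})/2$, and for $4\lambda^2+1$ the roots are four times smaller. In the first row, $\lambda_v^-<\lambda_u^-$ for all $c\ge4$. In the second row this never holds, and $\lambda_v^-\le\lambda_u^+$ exactly when $c\ge5$. In the third row $\lambda_v^-=c-\sqrt{c^2-9}$, which for $c\ge4$ is smaller than $\lambda_u^-$ exactly when $c<5$.

\paragraph{Boundedness is needed in Theorem~\ref{thm:speed}.} Take the first row of \eqref{table} with $\kappa_u=\kappa_v=0$, so that the system is linear. In Lemma~\ref{lem:tube} with $z=1$ and $\delta=0$, the pair $(\vv,\gamma)$ equals $(2,3)$ for $u$ and $(8,-3)$ for $v$. Spending a fraction $\vartheta>\frac12$ of the time in the first class, we find that $v$ grows exponentially along $x=(8-6\vartheta)t$. The speed is therefore at least $5$, whereas $c^\dagger=4$.

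\paragraph{Assumption~\ref{A2} is needed.} Consider $u_t=u_{xx}+u(1-u)$ and $v_t=v_{xx}-3v_x-\kappa v^2$, with step-like data in both components. The linearization does not depend on $\kappa$. For $\kappa>0$, $v$ tends to zero uniformly and the front has speed $2$. For $\kappa=0$, Assumption~\ref{A2} fails and the front has speed $3$.

\paragraph{Competition can open a gap when all components are front-like.} The data used in Theorem~\ref{thm:wake}(ii) vanish on large sets, in some components. The following example shows that conclusion (b) can fail for step-like data as well. Consider
\[
u_t=u_{xx}+u(1-u),\qquad v_t=v_{xx}-11v_x+v(1-v-10u),\qquad u_0=v_0=\phi,
\]
with $\phi$ as in the proof of that theorem. The two spreading sets are $(-2,2)$ and $(9,13)$, and $c^\dagger=c^*=13$.

Comparison with the heat equation gives $u\ge\frac12$ for $x\le0$. The function $\overline v=e^{-4t}(1+e^x)$ satisfies
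\[
\overline v_t-\overline v_{xx}+11\overline v_x=-4\overline v+10e^{x-4t}.
\]
The right-hand side is at least $-4\overline v$ for $x\le0$, and at least $\overline v$ for $x\ge0$. So it is at least $(1-10u)\overline v$ everywhere, and $v\le\overline v$. Since $u\le e^{1-x+2t}$, both components are $O(e^{-t})$ along $x=3t$, far behind the front.

Without the term $-10uv$, the component $v$ would tend to $1$ along this ray. The speed of the leading front is thus determined by the linearization, but the region occupied behind it is not.

\end{document}
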